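\documentclass[prd,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\hx{\hat{x}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cN{\mathcal{N}}

\begin{document}

\title{Dynamical stability of Q-tubes and Q-crusts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of Q-tubes and Q-crusts without restricting the perturbations.
For a complex triplet with a flat potential, such as the logarithmic potential of gauge mediation, we prove that every Q-crust of sufficiently low frequency is linearly stable, although it is a saddle point of the energy.
In the quartic model in which Q-crusts were found, thin-wall Q-crusts are unstable: they have $(\sqrt7/2\pi+o(1))\ln Q$ growing dipole modes, and the largest growth rate stays away from zero as $Q\to\infty$.
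If the three components must share one phase, every Q-crust is unstable, whatever the potential.
The same is true of every Q-tube. All proofs are analytic.
\end{abstract}

\maketitle

\section{Introduction}

A conserved global charge can hold a lump of scalar field together, as Friedberg, Lee and Sirlin \cite{FLS} and Coleman \cite{Col} showed.
The spherical lumps, Q-balls, are candidates for dark matter in supersymmetric models.
With gauge mediation the potential grows only logarithmically, and Q-balls of large charge have very low frequency \cite{DKS,KS}.

Sakai, Ishihara and Nakao \cite{SIN} studied two other shapes: Q-tubes, which are cylindrical and may carry a winding number, and Q-crusts, which are hedgehogs in an SO(3)$\times$U(1) theory.
From numerical charge--energy curves in a quartic model they concluded that all of these are stable when the vacuum is the absolute minimum of the potential.
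They noted that this conclusion holds only within the ansatz, and left other perturbations to a dynamical analysis.

For Q-tubes, Nugaev and Shkerin \cite{NS} later found planar instabilities for nonzero winding in a piecewise parabolic potential.
Chen \cite{Chen} found numerically a Rayleigh--Plateau instability for zero winding in a sextic potential.
For Q-crusts we know of no dynamical analysis.
The closest work concerns their self-gravitating relatives, the nonrelativistic $\ell=1$ boson stars.
Stability of these within spherical symmetry has been proved \cite{NS26}.
Ch\'avez Nambo, Roque and Sarbach \cite{NRS} excluded growing modes of odd parity and of large angular momentum, and conjectured full stability on numerical evidence.
The difficulty lies in the low multipoles, where the energy is not positive.

In this paper we answer the question of Ref.~\cite{SIN} for all nodeless Q-tubes, and for nodeless Q-crusts in three settings.
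The field of a Q-crust is written in Ref.~\cite{SIN} as $e^{i\chi}(\phi_1,\phi_2,\phi_3)$ with real $\phi_a$.
One may impose this form on all configurations, which we call the \emph{polar model}.
One may also let the field range over $\mathbb C^3$, which we call the \emph{triplet model}.
Both models have the same Q-crusts. We prove the following.
\begin{itemize}
\item Every Q-tube, and every Q-crust of the polar model, has an exponentially growing mode (Theorems \ref{tube} and \ref{polar}).
\item In the triplet model with the potential of Ref.~\cite{SIN}, the number of growing dipole modes of a thin-wall Q-crust is asymptotic to $(\sqrt7/2\pi)\ln Q$ (Theorem \ref{thin}).
\item In the triplet model with a flat potential, all Q-crusts of low frequency are linearly stable against all perturbations (Theorem \ref{flat}).
\end{itemize}
The last statement is the main result. To our knowledge it is the first proof that a Q-crust can be stable outside its ansatz.

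\section{Equilibrium solutions}

The action is
\begin{equation}
\mathcal S=\int d^4x\Big[-\tfrac12\partial^\mu\Phi^*\cdot\partial_\mu\Phi-V(|\Phi|)\Big],
\end{equation}
where $V\in C^3[0,\infty)$, $V(0)=V'(0)=0$ and $V''(0)=m^2>0$.
We take $0<\omega<m$ and put $V_\omega=V-\omega^2\phi^2/2$.
A profile $f$ is always positive on $(0,\infty)$, tends to zero at infinity, and gives a field that is regular at the axis or center.
It then decays exponentially, together with its derivatives.
Uniqueness of profiles is never assumed. We write
\[
W_-=V_\omega'(f)/f,\qquad W_+=V_\omega''(f).
\]
The letters $c,C$ denote positive constants that may change from line to line.

Two kinds of potential will be examined in detail.
The first is the quartic model of Ref.~\cite{SIN}, in the rescaled variables used there:
\begin{equation}\label{V4}
V=\tfrac12m^2\phi^2-\phi^3+\phi^4,\quad m^2>\tfrac12,\qquad
V_\omega=\phi^2(\phi-\tfrac12)^2-\tfrac12\delta\phi^2,\quad \delta=\omega^2-m^2+\tfrac12 .
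\end{equation}
Its thin-wall limit is $\delta\downarrow0$.
Second, we call $V$ \emph{flat} if
\begin{equation}\label{Vflat}
0<\phi V'\le2V\quad(\phi>0),\qquad
V\to\infty\ \text{ and }\ \frac{\phi V'+\phi^2|V''|}{V}\to0\quad(\phi\to\infty).
\end{equation}
Examples are $\frac12m^2M^2\ln(1+\phi^2/M^2)$ and $\frac12m^2M^2\,\mathrm{arsinh}^2(\phi/M)$.

\vskip 3mm
{\it (1) Q-tubes.}
In cylindrical coordinates $(R,\varphi,z)$, a Q-tube is a one-component field $\Phi=f(R)e^{i(\omega t+n\varphi)}$, with $n\ge0$ an integer and
\begin{equation}\label{FEtube}
f''+\frac{f'}R-\frac{n^2f}{R^2}=V_\omega'(f).
\end{equation}
We shall need nothing else about these profiles.

\vskip 3mm
{\it (2) Q-crusts.}
A Q-crust is $\Phi=e^{i\omega t}f(r)\hx$, where $\hx=x/r$. Its charge is $Q=4\pi\omega\int f^2r^2dr$.
With $w=f/r$, the field equation has the equivalent forms
\begin{equation}\label{FE}
f''+\frac{2f'}r-\frac{2f}{r^2}=V_\omega'(f),\qquad (r^4w')'=r^4W_-w .
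\end{equation}
Regularity gives $w(0)>0$ and $w'(0)=0$.

A Q-crust exists whenever $V_\omega$ is negative somewhere and $|V'|\le C(\phi+\phi^3)$.
This covers (\ref{V4}) for $0<\delta<1/2$, and flat potentials for $0<\omega<m$.
To see it, follow Berestycki and Lions \cite{BL} and minimize $\int|\nabla(f\hx)|^2d^3x$ subject to $\int V_\omega(|f|)d^3x=-1$.
A long plateau, suitably dilated, meets the constraint.
Since $V_\omega\ge c\phi^2-C\phi^6$, Sobolev's inequality bounds a minimizing sequence in $H^1$.
By radial compactness \cite{Str}, a subsequence converges in $L^4$.
Fatou's lemma for $V_\omega+C\phi^4\ge0$ gives $\int V_\omega\le-1$ in the limit.
Equality holds, since otherwise a contraction would lower the minimum.
We may take $f\ge0$.
Derrick's identity shows that the Lagrange multiplier is positive, and a dilation makes it one.
The solution is regular by elliptic regularity, and positive by uniqueness for (\ref{FE}).

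In the usual mechanical analogy, $r$ is time and $f$ is the position of a particle.
The following modified energy of the particle is always dissipated.

\begin{lemma}\label{LH}
The function $H=\frac12f'^2+w^2-V_\omega(f)$ satisfies
\begin{equation}\label{H}
H(r)=2\int_r^\infty t\,w'(t)^2dt>0 .
\end{equation}
For flat potentials, and for (\ref{V4}),
\begin{equation}\label{Hup}
w'(r)>0\quad\Longrightarrow\quad H(r)\le\tfrac32w(r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{FE}) gives $H'=-2rw'^2$, which proves (\ref{H}).

In both classes, $V_\omega'(f)\ge0$ implies $V_\omega(f)\ge0$.
For flat potentials this follows from $2V_\omega\ge\phi V_\omega'$.
For (\ref{V4}), let $\phi_1<\phi_2$ be the positive zeros of $V_\omega'$.
At the maximum of $f$ we have $V_\omega'(f)<0$, so $f<\phi_2$ everywhere.
Thus $V_\omega'(f)\ge0$ forces $f\le\phi_1$, where $V_\omega\ge0$.

Now let $w'(r)>0$, and let $r_0\ge0$ be the last zero of $w'$ before $r$.
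By (\ref{FE}), $W_-(r_0)\ge0$, so $V_\omega(f(r_0))\ge0$.
Since $f'(r_0)=w(r_0)$, we get $H(r)\le H(r_0)\le\frac32w(r_0)^2\le\frac32w(r)^2$.
\end{proof}

{\it (3) Thin-wall Q-crusts.}
In the model (\ref{V4}), let $R_*$ be the largest radius at which $f=1/4$.

\begin{lemma}\label{Lthin}
As $\delta\downarrow0$, we have $R_*\to\infty$ and $cR_*^3\le Q\le CR_*^3$.
For each small $\eta>0$ there is $C_\eta$ such that, for all small $\delta$,
\[
|f-\tfrac12|\le\eta\ \text{ on }[C_\eta,R_*-C_\eta],\qquad f\le\eta\ \text{ on }[R_*+C_\eta,\infty).
\]
\end{lemma}

\begin{proof}
Derrick's identity is $\int(r^2f'^2+2f^2)dr=-6\int V_\omega r^2dr$.
For small $\delta$ we have $V_\omega\ge0$ on $[0,1/4]$, and always $V_\omega\ge-\delta\phi^2/2$.
Hence $f$ exceeds $1/4$ somewhere, and $2\le3\delta R_*^2$.
Also $f<\phi_2$, and $\phi_2\to1/2$.

By (\ref{H}), $|f'|\ge c_\eta$ wherever $r$ is large and $\eta/2\le f\le1/2-\eta/2$.
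Suppose that $f'(r)>0$ and $\eta\le f(r)\le1/2-\eta$ at a large $r$.
Then $f$ rises by a further $\eta/2$ over a bounded distance, on which $tw'(t)\ge f'(t)/2$.
So (\ref{H}) gives $H(r)\ge c_\eta/r$, while (\ref{Hup}) gives $H(r)\le C/r^2$.
This is impossible for large $r$.

Beyond a fixed radius, therefore, $f$ crosses the band $[\eta,1/2-\eta]$ only downward, only once, and within a bounded distance.
This proves the displayed bounds.
Beyond $R_*+C_\eta$ we have $W_-\ge1/4$, so the maximum principle gives $f\le e^{-(r-R_*-C_\eta)/2}$.
The estimate for $Q$ follows.
\end{proof}

{\it (4) Q-crusts in flat potentials.}
For flat potentials we measure length and time in units of $1/\omega$, and put $\Lambda=\omega^{-2}$.
The frequency becomes one, $V_\omega$ becomes $\Lambda V-\phi^2/2$, and
\[
W_\pm=U_\pm-1,\qquad U_-=\Lambda V'(f)/f>0,\qquad U_+=\Lambda V''(f).
\]
Let $j_\ell$ be the spherical Bessel functions, and let $X=4.493\ldots$ be the first positive zero of $j_1$. Thus $\tan X=X$.
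Large Q-balls in flat potentials are approximated by a truncated $j_0$ \cite{DKS}.
We need a precise version of the corresponding statement for Q-crusts.

\begin{lemma}\label{Lflat}
Take any sequence of Q-crusts with $\omega\to0$, and put $B=f(1)/j_1(1)$ and $F=f/B$.
Then $B\to\infty$, and for each fixed small $\eta>0$ the following hold, the inequalities for small $\omega$.
\begin{itemize}
\item[(a)] $F\to j_1$ in $C^2_{\rm loc}(0,X)$, and $|F|+|F'|\le C$ on $(0,\infty)$.
\item[(b)] $r^2U_\pm\to0$ uniformly on $(0,X-\eta]$.
\item[(c)] $F'\le-cF$ on $[3,\infty)$.
\item[(d)] $U_\pm\ge\Lambda m^2/2$ on $[X+\eta,\infty)$.
\end{itemize}
In particular $Q\to\infty$.
\end{lemma}

\begin{proof}
Let $h(\phi)=\phi V'/V$.
Since $h\to0$ at infinity, $V(\theta\phi)/V(\phi)\to1$ as $\phi\to\infty$, for each fixed $\theta>0$.
Put $y=w'/w$. Equation (\ref{FE}) and the inequality $H>0$ give
\begin{equation}\label{Ric}
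y'+y^2+\frac{4y}r+1=U_-,\qquad
0<U_-=h(f)\frac{\Lambda V(f)}{f^2}\le h(f)\Big(y^2+1+\frac2{r^2}\Big).
\end{equation}

\emph{Step 1: the last critical point of $w$ tends to the origin.}
Since $U_->1$ near zero and near infinity, $w'$ is positive near zero and negative near infinity.
Let $\rho>0$ be its last zero.
Then $U_-(\rho)\le1$, that is, $V'(f)/f\le\omega^2$ at $\rho$. Hence $f(\rho)\to\infty$.

Suppose that $\rho\to\rho_0\in(0,\infty]$ along a subsequence. Let $g$ solve
\[
g''+\frac{4g'}{\rho_0+t}+g=0,\qquad g(0)=1,\quad g'(0)=0 .
\]
On compact intervals about $0$ on which $g>0$ and $\rho_0+t>0$, the function $w(\rho+t)/w(\rho)$ tends to $g$ in $C^1$.
Indeed, as long as it is $C^1$-close to $g$ we have $f\ge cf(\rho)$.
Then $U_-\to0$ by (\ref{Ric}), and Gronwall's inequality keeps it close.

To the left of $0$, the function $g$ has $g'>0$ until it vanishes at some $t_0>-\rho_0$.
For $\rho_0=\infty$ this holds because $g=\cos t$.
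Otherwise $(\rho_0+t)^4g'$ grows as $t$ decreases while $g>0$, and $(\rho_0+t)^{-4}$ is not integrable at $-\rho_0$.

For fixed $t\in(t_0,0)$, Lemma \ref{LH} now gives
\[
\tfrac32w(\rho+t)^2\ge H(\rho+t)\ge2\int_\rho^\infty rw'^2dr\ge c\,w(\rho)^2,
\]
where $c$ does not depend on $t$.
So $\frac32g(t)^2\ge c$, which fails near $t_0$. Therefore $\rho\to0$.

\emph{Step 2: proof of (a) and (b).}
We have $[r^2(j_1f'-j_1'f)]'=r^2U_-j_1f$, so $f/j_1$ increases on $(0,X)$.
It follows that $f\to\infty$ locally uniformly on $(0,X)$.
It also follows that $y_0\le y\le0$ on $[\rho,X)$, where $y_0=(\ln(j_1/r))'$.
By (\ref{Ric}), $U_-\to0$ locally uniformly, and every limit of $y$ solves the free Riccati equation and is bounded near zero.
The only such solution is $y_0$. This proves the convergence in (a).

Next, $\frac32w(0)^2=H(0)\ge2\int_1^2rw'^2dr\ge cB^2$, while the monotonicity of $f/j_1$ gives $3w(0)\le B$.
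Thus
\[
H\le CB^2\ \text{ on }(0,\infty),\qquad f\ge3w(0)j_1\ge c_\eta Br\ \text{ on }(0,X-\eta].
\]
The inequality $H(1)>0$ shows that $\kappa=\Lambda V(B)/B^2$ is bounded.
Since $h\le1$ on $[B,\infty)$, we have $\Lambda V(\phi)\le\kappa B\max(B,\phi)$.
Hence $\frac12(f'^2+f^2)\le H+\Lambda V(f)\le CB(B+f)$, which completes (a).
On $(0,X-\eta]$,
\[
r^2|U_\pm|\le\frac{C_\eta\kappa}{V(B)}\sup_{\phi\le CB}\big(\phi V'+\phi^2|V''|\big)\to0
\]
by (\ref{Vflat}). This is (b).

\emph{Step 3: proof of (c) and (d).}
For $r\ge3$ we have $w'<0$ and $r|w'|\le CB$, so (\ref{H}) gives $0<H(r)\le CB^2F(r)$.
Let first $\omega\to0$ and then $r\uparrow X$. We obtain $\kappa\to\kappa_0=j_1'(X)^2/2>0$.

Fix $\theta_0>0$ with $\kappa_0/\theta_0^2>2$.
Since $V/\phi^2$ is nonincreasing, $\Lambda V(f)\ge2f^2$ wherever $F\le\theta_0$.
Together with $H>0$ this gives
\begin{equation}\label{fall}
f'^2\ge\Lambda V(f)\ge2f^2\qquad\text{if }r\ge3\text{ and }F(r)\le\theta_0 .
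\end{equation}
Now $j_1'<0$ on $[3,X]$.
So $F$ is decreasing and below $\theta_0$ at a fixed point just before $X$, and by (\ref{fall}) it never turns again.
With (a), this proves (c).

Fix $\phi_*>0$ such that $V'/\phi\ge m^2/2$ and $V''\ge m^2/2$ on $(0,\phi_*]$, and let $\theta\le\theta_0$.
By (\ref{fall}), $f$ falls from $\theta B$ to $\phi_*$ within a distance
\[
\int_{\phi_*}^{\theta B}\frac{d\phi}{\sqrt{\Lambda V(\phi)}}
\le O(\Lambda^{-1/2})+\frac{2\theta B}{\sqrt{\Lambda V(\theta B)}}\to\frac{2\theta}{\sqrt{\kappa_0}} .
\]
Here we used $V(\phi)\ge V(\theta B)\phi/(\theta B)$, valid from the fixed value of $\phi$ above which $h\le1$.
Since $\theta$ is arbitrary and $F(X)\to0$, (d) follows.
\end{proof}

\section{Properties of the solutions}

Write a perturbed Q-crust as $e^{i\omega t}(f\hx+u+iv)$ and a perturbed Q-tube as $e^{i(\omega t+n\varphi)}(f+u+iv)$, with $u,v$ real.
For Q-tubes it will be enough to take $u,v$ independent of $\varphi$.
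In both cases the linearized equations have the form
\begin{equation}\label{lin}
\ddot u-2\omega\dot v+L_+u=0,\qquad \ddot v+2\omega\dot u+L_-v=0 .
\end{equation}
The operators $L_\pm$ are given below.
They are self-adjoint and bounded below, with essential spectrum in $[m^2-\omega^2,\infty)$.
We write $L[u]$ for the quadratic form of $L$, and $\|\cdot\|$ for the $L^2$ norm. The energy
\begin{equation}\label{E}
\cE=\|\dot u\|^2+\|\dot v\|^2+L_+[u]+L_-[v]
\end{equation}
is conserved, also for complexified solutions.

Because of the gyroscopic terms in (\ref{lin}), a negative direction of $\cE$ need not produce a growing mode.
The next lemma gives two cases in which it does.
It adapts to (\ref{lin}) the idea of Grillakis and Jones \cite{Gri,Jon} of comparing the Morse indices of $L_+$ and $L_-$.
For real $\lambda$, the modes proportional to $e^{\lambda t}$ make up the kernel of the form
\[
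S_\lambda[u,v]=L_+[u]+\lambda^2\|u\|^2-L_-[v]-\lambda^2\|v\|^2-4\omega\lambda\langle u,v\rangle .
\]

\begin{lemma}\label{Lreal}
(i) If $L_-\ge c>0$ and $L_+$ takes a negative value, there is a mode with $\lambda>0$.
This remains true if $v$ is confined to the range of an orthogonal projection $\Pi$ and the second equation is projected onto it.

(ii) Let $L_+\ge0$ on a closed subspace $\cX$ of codimension $d$ in its form domain.
Suppose that for some $\lambda_0>0$ and some finite-dimensional space $\cN$ we have $S_{\lambda_0}[u,v]\ge c\|v\|^2$ for all $u\in\cX$, $v\in\cN$.
Then there are at least $\dim\cN-d$ independent modes with real rates $\lambda>\lambda_0$.
\end{lemma}

\begin{proof}
(i) Eliminating $v$ gives the operator $L_++\lambda^2+4\omega^2\lambda^2\Pi(L_-+\lambda^2)^{-1}\Pi$.
Its essential spectrum is positive.
The bottom of its spectrum is continuous in $\lambda$, negative for small $\lambda$ and positive for large $\lambda$.
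So it has a kernel for some $\lambda>0$.

(ii) Let $\cY$ be the nonnegative spectral subspace of $L_-$ in its form domain.
Taking $u=0$ shows that $\cN\cap\cY=0$.
Choose finite-dimensional complements $\cX'$ of $\cX$ and $\cY'\supset\cN$ of $\cY$.
For $\lambda>0$, the form $S_\lambda$ is coercive on $\cX$, and $-S_\lambda$ is coercive on $\cY$. Hence
\[
\Sigma_\lambda[u',v']=\min_{u\in\cX}\max_{v\in\cY}S_\lambda[u'+u,v'+v]
\]
defines a symmetric matrix on $\cX'\oplus\cY'$.
It is continuous in $\lambda$, and its kernel is isomorphic to that of $S_\lambda$.

By assumption, $\Sigma_{\lambda_0}$ is positive on $\cN$.
For large $\lambda$, the form $S_\lambda$ is positive in $u$ alone and negative in $v$ alone.
It therefore has no kernel while its cross term is scaled to zero.
So $\Sigma_\lambda$ then has exactly $d$ positive eigenvalues.
At least $\dim\cN-d$ eigenvalues must pass through zero in between.
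\end{proof}

{\it (1) Q-tubes.}
For $u,v$ proportional to $\cos kz$, the operators are $L_\pm=L^0_\pm+k^2$ on $L^2(R\,dR)$, where
\[
L^0_\pm=-\partial_R^2-R^{-1}\partial_R+n^2R^{-2}+W_\pm .
\]
The following is an instance of the classical transverse instability of solitons \cite{ZR,RT}.
It proves the instability observed in Ref.~\cite{Chen}, for all winding numbers and potentials.

\begin{theorem}\label{tube}
For every Q-tube, $L_+^0$ has a negative lowest eigenvalue $-k_c^2$.
There is a growing axisymmetric mode for every $0<k<k_c$, and none for $k\ge k_c$.
\end{theorem}

\begin{proof}
Since $L^0_-f=0$ and $f>0$, we have $L^0_-\ge0$.
Differentiating (\ref{FEtube}) under dilations gives $L_+^0(Rf')=-2V_\omega'(f)\not\equiv0$. Therefore
\[
L_+^0[Rf']=-\int_0^\infty(R^2f'^2-n^2f^2)'dR=0 .
\]
A nonnegative operator annihilates every vector on which its form vanishes, so $L_+^0$ is not nonnegative.
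For $0<k<k_c$, apply Lemma \ref{Lreal}(i).
For $k\ge k_c$ both operators are nonnegative, and (\ref{E}) bounds $\dot u$ and $\dot v$.
\end{proof}

{\it (2) Q-crusts.}
In the triplet model,
\[
L_-=-\Delta+W_-,\qquad L_+=L_-+(W_+-W_-)\hx\hx^T .
\]
We expand in vector spherical harmonics, as in Ref.~\cite{NRS}.
Let $Y$ be a spherical harmonic of degree $J$, and let $\alpha=\sqrt{J(J+1)}$.
On \emph{even} fields $r^{-1}[a(r)Y\hx+b(r)\,r\nabla Y/\alpha]$, the operators act on $(a,b)\in L^2(dr)$ as
\begin{equation}\label{LJ}
L_\pm=-\frac{d^2}{dr^2}+\frac{M_J}{r^2}+\begin{pmatrix}W_\pm&0\\0&W_-\end{pmatrix},\qquad
M_J=\begin{pmatrix}\alpha^2+2&-2\alpha\\-2\alpha&\alpha^2\end{pmatrix},
\end{equation}
with form domain $H_0^1(0,\infty)^2$.
The eigenvalues of $M_J$ are $\ell(\ell+1)$ with $\ell=J\pm1$.
The squared components of $(1,0)$ along the corresponding unit eigenvectors are
\[
\mu_{J-1}=\frac J{2J+1},\qquad\mu_{J+1}=\frac{J+1}{2J+1}.
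\]
For $J=0$ only $a$ is present, with $\ell=1$ and $\mu_1=1$.
For $J\ge1$ the matrix $M_J$ increases with $J$, because $dM_J/d\alpha\ge0$ for $\alpha\ge1$.

Equation (\ref{FE}) and an integration by parts give
\begin{equation}\label{gs}
\int\Big[|b'|^2+\Big(\frac2{r^2}+W_-\Big)|b|^2\Big]dr=\int r^2f^2|\zeta'|^2dr,\qquad b=rf\zeta .
\end{equation}
On \emph{odd} fields, which are proportional to $x\times\nabla Y$, both operators equal $-d^2/dr^2+J(J+1)/r^2+W_-$ with $J\ge1$.
They are nonnegative by (\ref{gs}), so odd perturbations cannot grow exponentially.

In the polar model, a perturbation $\theta$ of the common phase gives $v=f\theta\hx$.
Its gradient energy $\int f^2|\nabla\theta|^2d^3x$ equals $L_-[v]$.
The linearized system is therefore (\ref{lin}) with $v$ parallel to $\hx$, and with the second equation projected onto $\hx$.

\begin{theorem}\label{polar}
In the polar model, every Q-crust has a growing mode with $J=1$, for every potential.
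\end{theorem}

\begin{proof}
For $J=1$ the projected operator $L_-$ is $-d^2/dr^2+4/r^2+W_-$.
By (\ref{gs}) it has no eigenvalue $\le0$, so it is bounded below by a positive constant.
The translation $\partial_z(f\hx)$ corresponds to $(a,b)=(rf',\sqrt2f)$ and lies in the kernel of $L_+$.
Replacing $a$ by $|a|$ changes only the off-diagonal term of the form. Hence
\begin{equation}\label{neg}
L_+[(r|f'|,\sqrt2f)]=-16\int_{f'<0}\frac{f|f'|}r\,dr<0 .
\end{equation}
Lemma \ref{Lreal}(i) applies.
\end{proof}

From now on we work in the triplet model.
Inequality (\ref{neg}) still holds, so the energy of every Q-crust is indefinite in the dipole sector.
But now $L_-$ is indefinite there too. By (\ref{gs}), its $\ell=0$ part is
\begin{equation}\label{l0}
\int f^2\big(r^2|\zeta'|^2-2|\zeta|^2\big)dr,
\end{equation}
which is negative for $\zeta=1$.
Stability depends on how the negative directions of the two operators combine.

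\vskip 3mm
{\it (3) Thin-wall Q-crusts.}
On the plateau of Lemma \ref{Lthin}, the form (\ref{l0}) describes a supercritical inverse-square attraction.
Such an attraction underlies the Efimov effect \cite{Efi} and the instability of the equator map into a sphere \cite{JK}.
It was recently shown to give a tower of unstable modes for a static hedgehog black hole \cite{CM}.
Here we show that the tower survives the gyroscopic coupling.

\begin{theorem}\label{thin}
Consider any Q-crusts of the triplet model (\ref{V4}) with $\delta\downarrow0$.
The number of growing modes with $J=1$, counted with algebraic multiplicity, is
\[
N=\Big(\frac{\sqrt7}{2\pi}+o(1)\Big)\ln Q .
\]
All but a bounded number of them have real growth rates.
The largest rate is bounded below by a positive constant independent of $Q$.
\end{theorem}

\begin{proof}
Fix one of the three harmonics with $J=1$.
Impose Dirichlet conditions at $C_\eta$ and $R_*\pm C_\eta$. This restricts the form domain by a bounded codimension.
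On $(R_*+C_\eta,\infty)$ we have $W_\pm\ge1/4$, so $L_\pm\ge1/4$.
On the two intervals of bounded length the potentials are bounded below.
There $L_\pm\ge1$ once a bounded number of sine modes is removed.
It remains to study the plateau $(C_\eta,R_*-C_\eta)$.

The $\ell=2$ part of $L_-$ is positive by (\ref{gs}).
In the $\ell=0$ part, put $\zeta=r^{-1/2}g(\ln r)$.
On the plateau, (\ref{l0}) lies between positive multiples of two forms of the type
\[
\int\Big[g'^2-\Big(\frac74+O(\eta)\Big)g^2\Big]d\ln r .
\]
We count sine modes, and let first $\delta$ and then $\eta$ tend to zero.
The number of negative eigenvalues of $L_-$ is thus
\[
n_-=\Big(\frac{\sqrt7}{2\pi}+o(1)\Big)\ln R_* .
\]
The kernel of $L_-$ has dimension at most one.

For $L_+$, fix a small $\eta$.
On the plateau, $W_+\ge1/4$.
By Hardy's inequality, the form (\ref{gs}) is at least $\frac15\int b^2r^{-2}dr$ there.
The cross term obeys $4\sqrt2|ab|/r^2\le a^2/8+64b^2/r^4$.
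After enlarging $C_\eta$ we therefore have a subspace $\cX$, of codimension $d=O(1)$, on which
\[
L_+[u]\ge c\int\frac{|u|^2}{1+r^2}\,dr ,
\]
with $c$ independent of $\delta$. Completing the square gives, for $u\in\cX$,
\begin{equation}\label{Sbound}
S_\lambda[u,v]\ge-L_-[v]-C\lambda^2\int(1+r^2)|v|^2dr .
\end{equation}

Let $\cN$ be an $n_-$-dimensional space of compactly supported functions on which $L_-<0$.
By (\ref{Sbound}), Lemma \ref{Lreal}(ii) applies for small $\lambda_0$. It gives at least $n_--d$ real growing modes.
Alternatively, take $\cN$ of dimension $d+1$, built from sine modes on a fixed, sufficiently long part of the plateau.
Then $L_-\le-c$ on $\cN$ uniformly in $\delta$, and $\lambda_0$ can be chosen independent of $\delta$.

Finally, $\cE$ vanishes on the span of all growing generalized modes, since it is conserved and they decay as $t\to-\infty$.
But $\cE$ is positive definite on a subspace of codimension at most $d+n_-+1$.
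So this span has dimension at most $d+n_-+1$.
Summing over the three harmonics gives $N=3n_-+O(1)$, and $\ln Q=3\ln R_*+O(1)$.
\end{proof}

{\it (4) Q-crusts in flat potentials.}
We come to the main result.

\begin{theorem}\label{flat}
Let $V$ be flat. There is $\omega_0>0$ such that every Q-crust of the triplet model with $\omega<\omega_0$ is linearly stable in the following sense.
Every solution $\psi=(u,v)$ of (\ref{lin}) with data in $H^1\times L^2$ satisfies
\[
\|(\psi,\dot\psi)(t)\|_{H^1\times L^2}\le C(1+|t|)\,\|(\psi,\dot\psi)(0)\|_{H^1\times L^2},
\]
where $C$ depends only on the Q-crust. In particular, no mode grows exponentially.
\end{theorem}

The factor $1+|t|$ cannot be removed, since a boost moves the soliton at constant speed.
The proof has three parts.
We show that the linearized problem converges to a problem in a ball, we solve that problem, and we transfer the result to small $\omega$.

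We use the units of Lemma \ref{Lflat} and complexify $\psi$.
In a fixed even sector, put $A=L_+\oplus L_-$ and $\sigma(u,v)=(iv,-iu)$.
Modes proportional to $e^{i\nu t}$ solve
\[
P(\nu)\psi=0,\qquad P(\nu)=A-\nu^2-2\nu\sigma .
\]
From now on $a$ denotes the first component of $u$. Define $A_0$ on $L^2(0,X)$ by the form
\begin{equation}\label{A0}
A_0[\psi]=\int_0^X\Big[|\psi'|^2+\frac{u^\dagger M_Ju+v^\dagger M_Jv}{r^2}-|\psi|^2\Big]dr+\frac{|a(X)|^2}X .
\end{equation}
Its domain consists of the $H^1$ functions that vanish at $0$ and whose components other than $a$ vanish at $X$.
The free value $a(X)$ describes the displacement of the surface.

\begin{lemma}\label{Lconv}
There is $C_0>0$ such that $A\ge-C_0$ for all $J$ and all small $\omega$.
For fixed $J$, the operator $K=(A+C_0+1)^{-1}$ converges in norm, as $\omega\to0$, to $K_0=(A_0+C_0+1)^{-1}$ extended by zero on $L^2(X,\infty)$.
\end{lemma}

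\begin{proof}
The angular term is nonnegative, and all components except $a$ have the potential $W_->-1$.
The delicate part is $T[a]=\int(|a'|^2+W_+|a|^2)dr$, because $W_+$ need not be uniformly bounded below near the surface.

On $[3,\infty)$ put $p=-rF'>0$ and $\beta=p'/p$.
The equation of the translation mode, and (\ref{FE}), give
\[
W_+=\frac{p''}p+q,\qquad q=-\frac4{r^2}-\frac{4F}{r^2p},\qquad
\beta=-\frac1r+\Big(W_-+\frac2{r^2}\Big)\frac F{F'} .
\]
By Lemma \ref{Lflat}(c), $|q|\le C$ and $\beta\le C$. Integration by parts yields
\begin{equation}\label{T}
T[a]=\int_0^3\big(|a'|^2+W_+|a|^2\big)dr-\beta(3)|a(3)|^2+\int_3^\infty\big(|a'-\beta a|^2+q|a|^2\big)dr .
\end{equation}
Lemma \ref{Lflat}(a,b), Hardy's inequality and the trace inequality now give
\begin{equation}\label{Tlow}
T[a]+C\|a\|^2\ge\frac12\int_0^3|a'|^2dr+\int_3^\infty|a'-\beta a|^2dr .
\end{equation}
This proves the lower bound on $A$.

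Let $p_0,\beta_0,q_0$ be the same functions with $F$ replaced by $j_1$ and $W_\pm$ by $-1$.
They are smooth on $[3,X]$, and $\beta_0(X)=-1/X$.
Insert them in (\ref{T}), stop the last integral at $X$, and undo the integration by parts. The result is
\[
T_0[a]=\int_0^X(|a'|^2-|a|^2)dr+|a(X)|^2/X,
\]
in agreement with (\ref{A0}). We now check three properties of the forms, following the general scheme of Mosco \cite{Mos}.

\emph{Compactness.}
Let $\|\psi\|$ and $A[\psi]$ be bounded along a sequence $\omega\to0$.
The components other than $a$ are bounded in $H^1$.
By Lemma \ref{Lflat}(d) they tend to zero in $L^2(X+\eta,\infty)$ for every $\eta$.
A subsequence of them therefore converges in $L^2$ to a limit in $H^1_0(0,X)$.

By (\ref{Tlow}), $a$ is bounded in $H^1(0,X-\eta)$.
It is also bounded pointwise on $[3,X+1]$, by Gronwall's inequality applied to $|a|'\le|a'-\beta a|+C|a|$.
For the exterior, take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_2=0$ below $X+\eta$ and $\chi_2=1$ above $X+2\eta$. Then
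\[
T[a]\ge T[\chi_1a]+T[\chi_2a]-C_\eta\|a\|^2\ge\tfrac12\Lambda m^2\|\chi_2a\|^2-C_\eta\|a\|^2 .
\]
So $\chi_2a\to0$. Hence a subsequence of $\psi$ converges in $L^2$ to some $\psi_0$ supported in $[0,X]$.

\emph{Lower limit.}
In (\ref{T}), discard the integral of $|a'-\beta a|^2$ beyond $X-\eta$.
Use weak lower semicontinuity and Lemma \ref{Lflat}(a,b), and then let $\eta\to0$.
This gives $a_0\in H^1(0,X)$ and $T_0[a_0]\le\liminf T[a]$.
For the other components, discard $U_-$. For the angular term, use Fatou's lemma.
Thus $A_0[\psi_0]\le\liminf A[\psi]$.

\emph{Approximation.}
Let $\psi_0$ be smooth on $[0,X]$ and zero near $0$, with all components except $a_0$ zero near $X$.
Such functions are dense in the form domain of $A_0$.
Keep the other components unchanged, and set
\[
a=\frac{p(3)}{p_0(3)}\,a_0\ \text{ on }[0,3],\qquad
a=\frac p{p_0}\,a_0\ \text{ on }[3,X],\qquad
a=\frac{a_0(X)}{p_0(X)}\,p\ \text{ on }[X,\infty).
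\]
By Lemma \ref{Lflat}(a,c), $\int_X^\infty p^2dr\le C\int_X^\infty r^2|F'|dr\le CF(X)\to0$.
Also, $a'-\beta a$ equals $p\,(a_0/p_0)'$ on $(3,X)$ and vanishes beyond $X$.
Dominated convergence and Lemma \ref{Lflat}(b) give $\psi\to\psi_0$ in $L^2$ and $A[\psi]\to A_0[\psi_0]$.

To conclude, let $g\rightharpoonup g_0$ weakly in $L^2$ along the sequence.
The vector $Kg$ minimizes $A[\psi]+(C_0+1)\|\psi\|^2-2\,\mathrm{Re}\langle g,\psi\rangle$.
The three properties show that it converges strongly to the minimizer of the limiting functional, which is $K_0g_0$.
Since $K_0$ is compact, this implies $\|K-K_0\|\to0$.
\end{proof}

\begin{lemma}\label{Lbag}
For $J=3$ we have $A_0>0$.
For $J=0,1,2$, all nonzero eigenvalues of $P_0(\nu)=A_0-\nu^2-2\nu\sigma$ are real and algebraically simple, and $\nu=0$ has algebraic multiplicity two.
\end{lemma}

\begin{proof}
\emph{The dispersion function.}
Pass to the variables $(u\pm iv)/\sqrt2$ and diagonalize $M_J$.
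The differential equations decouple, and their regular solutions are $rj_\ell((1\pm\nu)r)$.
Put $s=\nu X$.

Let $P_D$ be the problem with the additional condition $a(X)=0$.
Its eigenvalues are the $s$ for which $X+s$ or $X-s$ is a nonzero root of one of the $j_\ell$, and each occurrence counts once.
The functions $j_{J-1}$ and $j_{J+1}$ have no common nonzero root, because their sum is $(2J+1)j_J(x)/x$.
So these eigenvalues are real and have multiplicity at most two.

The Schur complement of $P_D$ in $P_0$ is the value of the form on the solution with $a(X)=1$.
It equals $\cD_J(s)/X$, where
\begin{equation}\label{D}
\cD_J(s)=2+\frac12\sum_\pm\sum_\ell\mu_\ell\,d_\ell(X\pm s),\qquad d_\ell(x)=\frac{xj_\ell'(x)}{j_\ell(x)} .
\end{equation}
By block factorization (the Weinstein--Aronszajn formula), the algebraic multiplicity of $P_0$ at $s$ is that of $P_D$ plus the order of $\cD_J$ at $s$. Poles count negatively.

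The product formula for $j_\ell$ gives $d_\ell(x)=\ell+\sum_{z>0}2x^2/(x^2-z^2)$, summed over its positive roots.
With $\tau=s^2$ it follows that
\begin{equation}\label{ML}
\cD_J(s)=\cD_J(0)-\tau\sum_z\frac{\gamma_z}{\tau_z-\tau},\qquad
\tau_z=(z-X)^2,\qquad\gamma_z=\frac{\mu_\ell\,z}{z-X}.
\end{equation}
Here $z$ runs over the nonzero roots, of both signs, of the relevant $j_\ell$.
The root $z=X$ of $j_1$ is omitted, since its poles cancel between the two signs in (\ref{D}).
A coefficient $\gamma_z$ is negative only if $0<z<X$.
This happens exactly once, for $J=1$, $\ell=0$ and $z=\pi$.

Bessel's equation and the recurrence relations at $j_1(X)=0$ give
\begin{gather*}
d_0(X)=0,\qquad d_1(X+s)=X/s+O(s),\qquad d_2(X)=-3,\\
d_3(X)=\frac{X^2}5-4,\qquad d_4(X)=\frac{5X^2}{35-X^2}-5>0 .
\end{gather*}
Therefore
\[
\cD_0(0)=2,\qquad \cD_1(0)=0,\qquad \cD_2(0)=\frac{3X^2-10}{25}>0,\qquad \cD_3(0)>\frac57 .
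\]

\emph{The case $J=3$.}
The first roots of $j_2$ and $j_4$ exceed $X$, so $P_D(0)>0$.
The Schur complement is positive as well. Hence $A_0>0$.

\emph{The cases $J=0,2$.}
The function
\[
\frac{\cD_J}\tau=\frac{\cD_J(0)}\tau+\sum_z\frac{\gamma_z}{\tau-\tau_z}
\]
has only positive residues.
It is nonreal for nonreal $\tau$, negative for $\tau<0$, and has negative derivative on the real axis.
Its zeros are therefore positive and simple.
At a nonzero eigenvalue of $P_D$ the function $\cD_J$ has a simple pole, so the multiplicity of $P_0$ there is at most one.
At $s=0$, the multiplicity of $P_D$ is two and $\cD_J\ne0$.

\emph{The case $J=1$.}
Here $\cD_1=-\tau G(\tau)$, with $G=\sum_z\gamma_z/(\tau_z-\tau)$.
The first two roots of $j_2$ are $5.763\ldots$ and $9.095\ldots$
So the first three poles in $s>0$ are
\[
5.763\ldots-X\simeq1.27,\qquad X-\pi\simeq1.35,\qquad2\pi-X\simeq1.79 .
\]
Since $\gamma_\pi<0$, we have $\cD_1\to-\infty$ as $s\downarrow X-\pi$.
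At $s=\pi/2$ put $x_\pm=X\pm\pi/2$. Then $\cot x_\pm=-X$, and the elementary formulas for $j_0,j_1,j_2$ give
\[
3\cD_1(\pi/2)=-1-X^2+\sum_\pm\frac{x_\pm^2}{3-x_\pm^2/(1+Xx_\pm)} .
\]
Both denominators are positive.
From $4.49<X<4.50$ we get $x_+^2>36.7$, $1+Xx_+<28.4$ and $x_-^2>8.5$.
The two fractions thus exceed $21.4$ and $2.8$, while $1+X^2<21.3$. Hence $\cD_1(\pi/2)>0$.

So $G$ changes sign at some $\tau_*\in(\tau_\pi,\pi^2/4)$, and no other $\tau_z$ lies in $[\tau_\pi,\tau_*]$.
Using $G(\tau_*)=0$, we can factor
\begin{equation}\label{factor}
G(\tau)=\frac{\tau-\tau_*}{\tau-\tau_\pi}\sum_{z\ne\pi}\frac{\tilde\gamma_z}{\tau_z-\tau},\qquad
\tilde\gamma_z=\gamma_z\,\frac{\tau_z-\tau_\pi}{\tau_z-\tau_*}>0 .
\end{equation}
The negative coefficient has disappeared from the sum.
As before, the sum has only positive simple zeros, and it is positive at $\tau=0$.
The zero of $G$ at $\tau_*$ has odd order, and by (\ref{factor}) its order is at most two. So it is simple.

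Thus $\cD_1$ has a double zero at $s=0$, where $P_D$ is invertible, and all its other zeros are real and simple.
Each eigenvalue of $P_D$ is again a simple pole of $\cD_1$, since $\tau_\pi$ coincides with no other $\tau_z$.
So the multiplicity of $P_0$ there is at most one.
\end{proof}

We use two classical theorems.
The first is the operator Rouch\'e theorem \cite{GS}.
Let $\mathcal T,\mathcal T_0$ be analytic Fredholm families near a closed disc, with $\mathcal T_0$ invertible and $\|\mathcal T_0^{-1}(\mathcal T-\mathcal T_0)\|<1$ on its boundary.
Then they have the same number of eigenvalues in the disc, counted with algebraic multiplicity.
The second is Pontryagin's theorem \cite{Pon}.
A self-adjoint operator in a Pontryagin space with at least one negative square has an eigenvector of nonpositive norm.

\begin{proof}[Proof of Theorem \ref{flat}]
It is enough to argue along an arbitrary sequence of Q-crusts with $\omega\to0$.

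By Lemmas \ref{Lconv} and \ref{Lbag}, $A>0$ for $J=3$ and small $\omega$.
By the monotonicity of $M_J$, the same holds in all even sectors with $J\ge3$.
In the odd sectors, $L_\pm\ge0$.
On the sum of all these sectors, (\ref{E}) bounds $\|\dot\psi\|$ and $L_+[u]+L_-[v]$.
Since $W_\pm$ are bounded for each Q-crust, the required estimate follows there.

Now take an even sector with $J\le2$.
Fix $\nu_0>\sqrt{C_0}$ such that $P_0$ has no eigenvalue on $|\nu|=\nu_0$.
The family $P(\nu)$ is Fredholm for $|\nu|<m/\omega-1$. By Lemma \ref{Lconv},
\[
KP(\nu)=I-K(C_0+1+\nu^2+2\nu\sigma)
\]
converges in norm, uniformly on bounded sets, to $K_0P_0(\nu)\oplus I$.
By Rouch\'e's theorem, the eigenvalues of $P$ in $|\nu|\le\nu_0$ converge to those of $P_0$, with their multiplicities.

The spectrum of $P$ is symmetric under $\nu\mapsto\bar\nu$ and under $\nu\mapsto-\nu$.
The single eigenvalue near each nonzero eigenvalue of $P_0$ is therefore real.
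Near zero the total multiplicity is two, and zero itself is an eigenvalue. Its eigenvectors are
\[
v=f\hx\quad(J=0),\qquad u=\partial_i(f\hx)\quad(J=1),\qquad v=f\,\Gamma\hx\quad(J=2),
\]
where $\Gamma$ is a constant symmetric traceless matrix.
Nonzero eigenvalues come in pairs $\pm\nu$, so both eigenvalues stay at zero.

Let $Z$ be the finite-dimensional spectral subspace of the time evolution belonging to $|\nu|<\nu_0$.
We have shown that solutions in $Z$ grow at most linearly.
The complementary spectral subspace $Z'$ is invariant and $\cE$-orthogonal to $Z$.
The kernel of $\cE$ consists of static zero modes, which lie in $Z$. So $\cE$ is nondegenerate on $Z'$.
Since $\cE$ is a compact perturbation of a coercive form, $(Z',\cE)$ is a Pontryagin space. The evolution is unitary in it.

If $\cE$ had a negative square on $Z'$, Pontryagin's theorem would give a mode with $|\nu|>\nu_0$ and $\cE\le0$.
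But any such mode has
\[
\cE=A[\psi]+|\nu|^2\|\psi\|^2\ge(|\nu|^2-C_0)\|\psi\|^2>0 .
\]
Hence $\cE$ is coercive on $Z'$, and solutions in $Z'$ are bounded.
There are only finitely many even sectors with $J\le2$, so the proof is complete.
\end{proof}

\section{Summary and Discussions}

The charge--energy curves of Ref.~\cite{SIN} do not decide the stability of Q-tubes and Q-crusts.
Every infinite Q-tube is unstable to long waves along its axis.
For Q-crusts the dipole sector is decisive, and its energy is always indefinite.
In the polar model only $L_+$ is indefinite, and instability follows.
In the thin-wall triplet model, $L_-$ has far more negative directions than $L_+$, and the excess produces about $(\sqrt7/2\pi)\ln Q$ growing modes.

For flat potentials the negative directions produce no growth.
They combine into an oscillation, as in a gyroscopically stabilized top.
This oscillation is the root $\tau_*$ in (\ref{factor}), and its limiting frequency lies between $0.30\,\omega$ and $0.35\,\omega$.
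Large Q-crusts are thus linearly stable for the kind of potential that gauge mediation produces.
Their limiting low-frequency even spectrum is determined by (\ref{D}) and does not depend on the choice of flat potential.

Our results have three limitations.
They are linear, and do not exclude a slow nonlinear decay of the stable Q-crusts through radiation.
Theorems \ref{thin} and \ref{flat} are asymptotic, with no explicit thresholds, so intermediate charges in the triplet model remain open.
Finally, we have kept $V$ a function of $|\Phi|$ alone, as in Ref.~\cite{SIN}.
The symmetry SO(3)$\times$U(1) also allows a dependence on $|\Phi\cdot\Phi|$, which can suppress relative phases and so connects the triplet model to the polar one.
Theorems \ref{polar} and \ref{flat} suggest that stability is lost at some strength of this coupling.

\end{document}
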